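\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newenvironment{proof}{\noindent{\bf Proof.}}{\hspace*{\fill}$\Box$\medskip}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1.}}{\hspace*{\fill}$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\tilde{\mathcal Q}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{Anticoncentration of random vectors via Dilworth's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Juškevičius and Kurauskas proved an asymptotically sharp anticoncentration inequality for sums of independent random vectors in a finite-dimensional normed space. We give a short proof of their theorem, based on Dilworth's theorem, the Sperner property of a product of chains and two elementary Fourier estimates.

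The proof does not use the strong perfect graph theorem, Halász's inequality or the sharp one-dimensional inequality. It also gives a smaller error term under weaker assumptions.
\end{abstract}

\bigskip
\noindent\textbf{keywords}: concentration function; Littlewood--Offord problem; chain decomposition

\section{Introduction}

For a random vector $X$ in a real normed space put
\[
\Q(X)=\sup_A\pr(X\in A),
\]
where $A$ runs over the open sets of diameter at most $1$. In the notation of \cite{JK} this is $\Q(X,1)$. Any two points of such a set $A$ are at distance strictly less than $1$, and adding an independent vector to $X$ cannot increase $\Q$. We use both facts without comment.

The best known case of the result we reprove is the following.

\begin{theorem}[Juškevičius and Kurauskas {\cite[Theorem 1.1]{JK}}]\label{thm.front}
Fix positive integers $d,k$ and a norm on $\R^d$. If $X_1,\dots,X_n$ are independent random vectors in $\R^d$ with $\Q(X_i)\le 1/k$, then, as $n\to\infty$,
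\[
\Q(X_1+\dots+X_n)\le(1+o(1))\max_{\ell\in\mathbb Z}\pr(U_1+\dots+U_n=\ell),
\]
where the $U_i$ are independent and uniform on $\{1,\dots,k\}$.
\end{theorem}

The problem descends from the Littlewood--Offord inequalities of Erdős \cite{Erdos} and Kleitman \cite{Kleitman}. For $k=2$, Leader and Radcliffe \cite{LR} conjectured that the factor $1+o(1)$ can be omitted in every normed space. Jones \cite{Jones} had asked the same for vectors uniform on $k$ points at mutual distances at least $1$. On the real line the exact bound is known, by \cite{LR} and, for arbitrary constraints $\Q(X_i)\le\alpha_i$, by Juškevičius \cite{J}. Kurauskas \cite{K} has recently treated the analogous problem for concentration at a point, which has different extremizers.

The proof in \cite{JK} combines the strong perfect graph theorem \cite{CRST}, an inequality of Halász \cite{Halasz}, the main theorem of \cite{J} and a local limit theorem developed for the purpose. Ours needs none of these. We prove one non-asymptotic inequality, from which the theorems of \cite{JK} for general distributions in $\R^d$ follow in a few lines. The exact questions of Leader--Radcliffe and Jones are not settled here.

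Section~\ref{sec.results} contains the statements and Section~\ref{sec.outline} explains the method and its sources. The proof occupies Sections~\ref{sec.discrete}--\ref{sec.general}. In Section~\ref{sec.other} we recover the remaining main results of \cite{JK}.

\section{Main results}\label{sec.results}

Write $v(j)=(j^2-1)/12$ for the variance of the uniform distribution on $\{1,\dots,j\}$. Given $\alpha\in(0,1]$, let $k=\lfloor1/\alpha\rfloor$ and let $\kappa_\alpha$ be a random element of $\{k,k+1\}$ with $\E\kappa_\alpha^{-1}=\alpha$. The extremal distribution $\nu^*_\alpha$ is obtained by sampling $\kappa_\alpha$ and then choosing a uniform point of the $\kappa_\alpha$-term progression with difference $1$ centred at $0$. Its concentration is at most $\E\kappa_\alpha^{-1}=\alpha$, and its variance $V_\alpha=\E v(\kappa_\alpha)$ is continuous in $\alpha$.

Put $a=k(k+1)/4$ and $b=a(2k+1)/3$. For each positive integer $j$,
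\begin{equation}\label{eq.cubic}
jv(j)-(aj-b)=\tfrac1{12}(j-k)(j-k-1)(j+2k+1)\ge0,
\end{equation}
with equality for $j\in\{k,k+1\}$. Hence $V_\alpha=a-b\alpha$. Jensen's inequality on the left, and $a\le b$ and $a\le1/(2\alpha^2)$ on the right, give
\begin{equation}\label{eq.V}
\frac{\alpha^{-2}-1}{12}\le V_\alpha\le\frac{1-\alpha}{2\alpha^2}.
\end{equation}

Throughout the paper $X_1,\dots,X_n$ are independent random vectors with $\Q(X_i)\le\alpha_i\in(0,1]$, and $Y_1,\dots,Y_n$ are independent with $Y_i\sim\nu^*_{\alpha_i}$. We write
\[
S=\sum_{i=1}^nX_i,\qquad T=\sum_{i=1}^nY_i,\qquad V=\sum_{i=1}^nV_{\alpha_i},\qquad M=\max_i\alpha_i^{-2}.
\]
Theorem~\ref{thm.front} is the case $\alpha=1/k$ of the next statement.

\begin{theorem}[{\cite[Theorem 2.1]{JK}}]\label{thm.JK}
Fix $d$, a norm on $\R^d$ and $\alpha\in(0,1]$. If the $X_i$ take values in $\R^d$ and all $\alpha_i$ equal $\alpha$, then $\Q(S)\le(1+o(1))\Q(T)$ as $n\to\infty$, uniformly in the distributions of the $X_i$.
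\end{theorem}

We deduce it from the following bound.

\begin{theorem}\label{thm.main}
For each $d\ge1$ there is a constant $C_d$ such that, for every norm on $\R^d$, all $X_1,\dots,X_n$ in $\R^d$ as above with $V>0$ satisfy
\begin{equation}\label{eq.main}
\Q(S)\le\frac{1+C_dM/V}{\sqrt{2\pi V}}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor.array}
For a triangular array in a fixed dimension, the condition $M/V\to0$ implies
\[
\Q(S)\le(1+o(1))\Q(T)\qquad\text{and}\qquad\Q(T)=\frac{1+o(1)}{\sqrt{2\pi V}}.
\]
\end{corollary}

If all $\alpha_i$ equal $\alpha<1$, then $M/V\le12/(n(1-\alpha^2))$ by \eqref{eq.V}. So the corollary applies whenever $n(1-\alpha)\to\infty$, however small $\alpha$ is. For fixed $\alpha$ the relative error in \eqref{eq.main} is $O(1/n)$, compared with $O(n^{-1/4})$ in \cite[Theorem 10.3]{JK}.

\section{The approach and its sources}\label{sec.outline}

We keep the overall plan of \cite{JK}: either $\Q(S)$ is very small, or the summands lie mostly near a line, where they can be split into uniform distributions on separated sets. Each part of this plan is carried out differently.

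Near a line, being at distance at least $1$ is the comparability relation of a translation-invariant partial order. In the Euclidean plane this is the known fact that unit disk graphs in a strip of width $\sqrt3/2$ are cocomparability graphs; see Breu \cite{Breu}. So Dilworth's theorem supplies the splitting. Translation invariance then lets us apply Erdős's antichain argument \cite{Erdos} directly to a product of chains, as is done on the real line in \cite{LR,J}.

We never compare the resulting sum with $T$. Given the chains, a short Fourier estimate bounds its concentration by about $(2\pi W)^{-1/2}$, where $W$ is the total variance associated with their lengths. By \eqref{eq.cubic}, $\E W$ is almost as large as $V$, so it remains only to average. Points far from the line are chains of length one and need no separate treatment.

The line is found by a second Fourier estimate. It uses Esseen's method \cite{Esseen66,Esseen68}, and an idea in the spirit of Halász \cite{Halasz}: a characteristic function that is large at one point stays large under a family of shifts. Here Jensen's inequality reduces the problem to two vectors, which makes the shifts explicit.

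The two combinatorial results we quote are classical.
\begin{itemize}
\item \emph{Dilworth} \cite{Dilworth}: a finite poset with no antichain of more than $r$ elements can be partitioned into at most $r$ chains.
\item \emph{De Bruijn, Tengbergen and Kruyswijk} \cite{BTK}: in $\prod_i\{1,\dots,k_i\}$ with the coordinatewise order, no antichain is larger than the largest level $\{x:\sum_i x_i=\ell\}$. The level sizes form a symmetric unimodal sequence.
\end{itemize}

\section{Reduction to finite multisets}\label{sec.discrete}

\begin{lemma}\label{lem.discrete}
It is enough to prove Theorem~\ref{thm.main} when each $X_i$ is uniform on a finite multiset.
\end{lemma}

\begin{proof}
Let $K$ be a compact subset of an open set of diameter at most $1$; then $K$ has diameter less than $1$. For small $\epsilon>0$ choose independent pairs $(X_i,Z_i)$ such that $Z_i$ takes finitely many values, with rational probabilities, and $\pr(\|X_i-Z_i\|>\epsilon)\le\epsilon$. Put $r=1-4\epsilon$.

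The open $2\epsilon$-neighbourhood of a set of diameter at most $r$ has diameter at most $1$, so $\Q(Z_i/r)\le\min(1,\alpha_i+\epsilon)$. For small $\epsilon$ the open $(n+1)\epsilon$-neighbourhood of $K$ has diameter at most $r$, so
\[
\pr(S\in K)\le\Q\Big(\sum_iZ_i/r\Big)+n\epsilon.
\]
Apply \eqref{eq.main} to the $Z_i/r$ and let $\epsilon\to0$, noting that its right side is continuous in the $\alpha_i$. Then take the supremum over $K$.
\end{proof}

Repeated points of a multiset are regarded as distinct elements below.

\section{Decomposition into chains near a line}\label{sec.chains}

Fix a line $L=\R e$ with $\|e\|=1$. By the Hahn--Banach theorem there is a linear functional $f$ with $f(e)=1$ and $|f(x)|\le\|x\|$ for all $x$. Define
\[
x\prec y\quad\Longleftrightarrow\quad\|y-x\|\ge1\ \text{ and }\ f(y-x)\ge\tfrac12.
\]
If $x\prec y\prec z$, then $\|z-x\|\ge f(z-x)\ge1$. Thus $\prec$ is a strict partial order, and it is invariant under translations. Chains will always refer to this order.

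Any two points $x,y$ within distance $1/8$ of $L$ and with $\|x-y\|\ge1$ are comparable. Indeed, $x-y=\lambda e+z$ with $\|z\|\le1/4$, so $|\lambda|\ge3/4$ and $|f(x-y)|\ge1/2$. (This computation is taken from \cite[Section 7]{JK}.)

\begin{lemma}\label{lem.decomposition}
Let $X$ be uniform on a finite multiset, with $\Q(X)\le\alpha$, and let $\beta=\pr(\dist(X,L)>1/8)$. The multiset can be partitioned into chains so that the number $\kappa$ of elements in the chain containing $X$ satisfies
\[
\kappa\le6/\alpha\qquad\text{and}\qquad\E v(\kappa)\ge V_\alpha-\frac\beta{2\alpha^2}.
\]
\end{lemma}

\begin{proof}
Let the multiset have $N$ elements, and consider the $(1-\beta)N$ of them that lie within $1/8$ of $L$. An antichain among these has diameter less than $1$, so it has at most $\alpha N$ elements. By Dilworth's theorem they can be partitioned into at most $\alpha N$ chains.

Let $k,a,b$ be as in \eqref{eq.cubic}. A chain with $j<3k$ elements is kept, and contributes $jv(j)\ge aj-b$ to $N\,\E v(\kappa)$. A chain with $j\ge3k$ elements is cut into pieces with sizes in $[3k,6k)$, which together contribute at least $jv(3k)\ge aj\ge aj-b$. The elements far from $L$ are made into singletons. Summing, we get
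\[
\E v(\kappa)\ge a(1-\beta)-b\alpha=V_\alpha-a\beta,
\]
and $a\le1/(2\alpha^2)$.
\end{proof}

\section{Concentration for sums of vectors uniform on chains}\label{sec.uniform}

Let $p(k_1,\dots,k_n)=\max_\ell\pr(U_1+\dots+U_n=\ell)$, where the $U_i$ are independent and $U_i$ is uniform on $\{1,\dots,k_i\}$.

\begin{lemma}\label{lem.sperner}
If each $X_i$ is uniform on a chain with $k_i$ elements, then $\Q(S)\le p(k_1,\dots,k_n)$.
\end{lemma}

\begin{proof}
Take two distinct tuples $(x_i)$, $(y_i)$ in the product of the chains with $x_i\preceq y_i$ for all $i$. Translation invariance and transitivity give $\sum x_i\prec\sum y_i$, so the two sums are at distance at least $1$. Therefore the tuples whose sums lie in a given open set of diameter at most $1$ form an antichain, and the theorem of \cite{BTK} applies.
\end{proof}

The next estimate is a cruder form of a calculation of Mattner and Roos \cite{MR} for equal $k_i$. The reduction to equal $k_i$ is the device used in Ball's cube slicing proof \cite{Ball}.

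\begin{lemma}\label{lem.dirichlet}
If $v(k_i)\le R$ for all $i$ and $W=\sum_iv(k_i)\ge2R>0$, then
\[
p(k_1,\dots,k_n)\le\frac{1+2R/W}{\sqrt{2\pi W}}.
\]
\end{lemma}

\begin{proof}
Let $F_k(x)=|\sin kx|/(k\sin x)$. Use Fourier inversion and then the AM--GM inequality with weights $v(k_i)/W$. For some $k=k_i\ge2$ and $q=W/v(k)\ge W/R\ge2$ this gives
\[
p(k_1,\dots,k_n)\le\frac2\pi\int_0^{\pi/2}\prod_iF_{k_i}(x)\,dx\le\frac2\pi\int_0^{\pi/2}F_k(x)^q\,dx.
\]
The series $\log(y/\sin y)=y^2/6+\cdots$, valid for $|y|<\pi$, has non-negative coefficients. Hence $F_k(x)\le e^{-(k^2-1)x^2/6}$ for $0<x<\pi/k$. On the rest of the range $F_k(x)\le\pi/(2kx)$. So the last expression is at most
\[
\frac2\pi\int_0^\infty e^{-2Wx^2}dx+\frac2\pi\int_{\pi/k}^\infty\Big(\frac\pi{2kx}\Big)^qdx=\frac1{\sqrt{2\pi W}}+\frac{2^{1-q}}{k(q-1)}.
\]
Since $k^2\ge12W/q$ and $q^{3/2}\le2^q$, the second term is at most $(2/q)/\sqrt{2\pi W}$.
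\end{proof}

\section{Finding the line}\label{sec.line}

In this section and the next, $C$ denotes constants that depend only on $d$ and may change between occurrences. Let $X_j'$ be an independent copy of $X_j$, and let $\sigma_j$ be the law of $X_j-X_j'$.

\begin{lemma}\label{lem.line}
Let the $X_j$ take finitely many values in $\R^d$, and let $1\le D\le V/(10M)$. If every line $L$ through the origin satisfies
\begin{equation}\label{eq.spread}
\sum_{j=1}^n\sigma_j\{x:\dist(x,L)\ge1/8\}\ge D,
\end{equation}
then $\Q(S)\le C/\sqrt{DV}$.
\end{lemma}

\begin{proof}
By John's theorem \cite{John} we can choose coordinates in which the Euclidean norm satisfies $\|x\|\le|x|\le\sqrt d\,\|x\|$. Let $B$ be the Euclidean unit ball and let $\rho_u(x)\ge\dist(x,\R u)$ be the Euclidean distance from $x$ to the line $\R u$. Put
\[
g_j(t)=|\E e^{\mathrm i\langle t,X_j\rangle}|^2=\int\cos\langle t,x\rangle\,d\sigma_j(x)\in[0,1].
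\]
We start from the standard bounds of Esseen \cite{Esseen66,Esseen68},
\begin{equation}\label{eq.esseen}
\Q(S)\le C\int_B\prod_jg_j(t)^{1/2}\,dt,\qquad\int_{2B}g_j(t)\,dt\le C\alpha_j.
\end{equation}
For the first, majorize the indicator of $\{|x|\le\sqrt d\}$ by a multiple of $\hat\chi^2$, where $\chi$ is the indicator of $B/(2\sqrt d)$. For the second, note that $\int g_j(t)e^{-|t|^2/2}dt=(2\pi)^{d/2}\,\E e^{-|X_j-X_j'|^2/2}$, condition on $X_j'$, and tile $\R^d$ by cubes of Euclidean diameter $1/2$.

\medskip\noindent\emph{Step 1: choosing one summand.}
Apply the AM--GM inequality with weights $V_{\alpha_j}/V$ to $\prod_jg_j^{1/4}$. For some index $i$ and $q=V/V_{\alpha_i}$ we get $\Q(S)\le C\int_Bg_i^{q/4}\prod_jg_j^{1/4}$. Put $\sigma=q\sigma_i+\sum_j\sigma_j$. As $g_j\le1$ and $g_j\le e^{-(1-g_j)}$,
\begin{equation}\label{eq.step1}
\Q(S)\le C\int_Bg_i(t)^{q/8}\exp\Big(-\frac18\int(1-\cos\langle t,x\rangle)\,d\sigma(x)\Big)dt.
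\end{equation}
Set $D_1=\alpha_i^2V/10$. By the assumption on $D$ and \eqref{eq.V},
\begin{equation}\label{eq.D}
1\le D\le D_1\le q(1-\alpha_i)/20.
\end{equation}

\noindent\emph{Step 2: choosing two vectors.}
Let $r$ be the largest number with $\sigma\{|x|\ge r\}\ge D_1$. For $u\ne0$ let $h=h(u)$ be the largest number with $\sigma\{\rho_u\ge h\}\ge D$. We have $r\ge1/2$ because $\sigma_i\{|x|\ge1/2\}\ge1-\alpha_i$, and $h\ge1/8$ by \eqref{eq.spread}. By maximality and \eqref{eq.D},
\begin{equation}\label{eq.box}
\sigma_i\{x:|x|>r\text{ or }\rho_u(x)>h\}\le(D_1+D)/q\le1/10.
\end{equation}
Sample $u$ from the normalized restriction of $\sigma$ to $\{|x|\ge r\}$, and then $w$ from the normalized restriction of $\sigma$ to $\{\rho_u\ge h(u)\}$. The inner integral in \eqref{eq.step1} is at least $D_1\E(1-\cos\langle t,u\rangle)$, and also at least $D\,\E(1-\cos\langle t,w\rangle)$. By Jensen's inequality the exponential in \eqref{eq.step1} is therefore at most the expectation of
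\[
H(t)=\exp\Big(-\frac{D_1}{16}(1-\cos\langle t,u\rangle)-\frac D{16}(1-\cos\langle t,w\rangle)\Big).
\]
So we can fix $u,w$ with $|u|\ge r$, $\rho_u(w)\ge h$ and $\Q(S)\le C\int_Bg_i^{q/8}H$.

\medskip\noindent\emph{Step 3: a random shift.}
Let $e_1,e_2$ be the Gram--Schmidt orthonormalization of $u,w$. Put $s=\theta_1e_1/r+\theta_2e_2/h$, where $\theta_1,\theta_2$ are independent and uniform on $[0,1/10]$. Then $|s|\le1$.

The shift has a small effect on $g_i$. Outside the set in \eqref{eq.box} we have $|\langle s,x\rangle|\le1/5$, so $|g_i(t+s)-g_i(t)|\le1/5+2/10=2/5$. Considering separately the cases $g_i(t)\le1/2$ and $g_i(t)>1/2$, and using $q\ge20$, we obtain
\begin{equation}\label{eq.shift}
g_i(t)^{q/8}\le2^{1-q/8}g_i(t)+10g_i(t+s).
\end{equation}

On the other hand, the shift averages out $H$. For $\lambda>0$ the integral of $e^{-\lambda(1-\cos y)}$ over a period is $O(\lambda^{-1/2})$, and hence so is its mean over any interval of length at least $1/10$. Now $\langle s,u\rangle$ depends only on $\theta_1$ and is uniform on such an interval. Given $\theta_1$, the variable $\langle s,w\rangle$ is also uniform on such an interval. Averaging first over $\theta_2$ and then over $\theta_1$ gives $\E H(t-s)\le C/\sqrt{D_1D}$ for every $t$.

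Multiply \eqref{eq.shift} by $H(t)\le1$, integrate over $B$ and average over $s$. By \eqref{eq.esseen},
\begin{align*}
\int_Bg_i^{q/8}H&\le2^{1-q/8}\int_Bg_i(t)\,dt+10\int_{2B}g_i(t)\,\E H(t-s)\,dt\\
&\le C\alpha_i\Big(\frac1q+\frac1{\sqrt{D_1D}}\Big).
\end{align*}
Since $q\ge\sqrt{D_1D}$ and $D_1=\alpha_i^2V/10$, this is at most $C/\sqrt{DV}$.
\end{proof}

\section{Proof of the general bound}\label{sec.general}

\begin{proofof}{Theorem~\ref{thm.main}}
By Lemma~\ref{lem.discrete} we may take each $X_j$ uniform on a finite multiset. Order the summands so that $\alpha_1=M^{-1/2}$. Fix $D=D(d)\ge1$ so large that the bound in Lemma~\ref{lem.line} is at most $1/\sqrt{2\pi V}$.

If $V<13DM$, then $\Q(S)\le\alpha_1\le(13D)^{3/2}MV^{-3/2}$, which implies \eqref{eq.main} for a suitable $C_d$. So let $V\ge13DM$. By Lemma~\ref{lem.line} we may assume that \eqref{eq.spread} fails for some line $L$. Translating each $X_j$ by a suitable value of $-X_j'$, we then have
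\[
\sum_j\pr(\dist(X_j,L)>1/8)\le D.
\]

Apply Lemma~\ref{lem.decomposition} to $X_2,\dots,X_n$. Let $\kappa_j$ be the size of the chain containing $X_j$, and put $W=\sum_{j\ge2}v(\kappa_j)$. The terms of this sum are independent and lie in $[0,3M]$. As $V_{\alpha_1}\le M/2$, its mean $\mu$ satisfies
\begin{equation}\label{eq.mu}
\mu\ge V-M/2-DM/2\ge V-DM\ge12M.
\end{equation}
Moreover $\mathrm{Var}\,W\le3M\mu$, and $\pr(W<\mu/2)\le e^{-\mu/(24M)}$ by Chernoff's bound \cite[Theorem 2.3]{McD}.

Let $A$ be open with diameter at most $1$, and condition on the chains containing $X_2,\dots,X_n$. These vectors become independent and uniform on their chains, while $X_1$ keeps its law and stays independent of them. So the conditional probability of $S\in A$ is always at most $\alpha_1$. When $W\ge\mu/2$ it is also at most $(1+12M/\mu)/\sqrt{2\pi W}$, by Lemma~\ref{lem.sperner} and Lemma~\ref{lem.dirichlet} with $R=3M$.

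Taylor's theorem gives $y^{-1/2}\le1-\frac12(y-1)+3(y-1)^2$ for $y\ge1/2$, and this quadratic is positive for all $y$. Taking $y=W/\mu$, we find
\[
\E\big[W^{-1/2}\mathbf 1_{\{W\ge\mu/2\}}\big]\le\mu^{-1/2}(1+9M/\mu).
\]
Consequently
\[
\pr(S\in A)\le\frac{(1+12M/\mu)(1+9M/\mu)}{\sqrt{2\pi\mu}}+\frac{e^{-\mu/(24M)}}{\sqrt M}\le\frac{1+CM/\mu}{\sqrt{2\pi\mu}},
\]
where we used $e^{-x/24}\le Cx^{-3/2}$. Now \eqref{eq.main} follows from \eqref{eq.mu}, since $DM/V\le1/13$.
\end{proofof}

\begin{proofof}{Corollary~\ref{cor.array} and Theorems~\ref{thm.JK} and \ref{thm.front}}
Suppose $M/V\to0$. Theorem~\ref{thm.main} bounds both $\Q(S)$ and $\Q(T)$ by $(1+o(1))/\sqrt{2\pi V}$, so we only need a matching lower bound for $\Q(T)$.

We have $V\to\infty$ and $|Y_i|\le\sqrt M=o(\sqrt V)$. By Lindeberg's central limit theorem, $T/\sqrt V$ converges in law to a standard normal variable $G$. The values of $T$ lie in $\frac12\mathbb Z$, and those in $[-\epsilon\sqrt V,\epsilon\sqrt V]$ are covered by at most $2\epsilon\sqrt V+2$ pairs $\{j,j+\frac12\}$. Each pair has probability at most $\Q(T)$. Thus
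\[
\liminf\sqrt V\,\Q(T)\ge\frac{\pr(|G|\le\epsilon)}{2\epsilon}
\]
for every $\epsilon>0$, and the right side tends to $1/\sqrt{2\pi}$ as $\epsilon\to0$. This proves the corollary.

Theorem~\ref{thm.JK} is trivial for $\alpha=1$, and for $\alpha<1$ it follows because $M/V=O(1/n)$. For $\alpha=1/k$ the variable $T$ is a translate of $U_1+\dots+U_n$, which gives Theorem~\ref{thm.front}.
\end{proofof}

\section{The other results of Juškevičius and Kurauskas}\label{sec.other}

Nothing above depends on this section. Write $\bar\alpha=n^{-1}\sum_i\alpha_i$ and $\tau=\pr(T\in\{0,\frac12\})$. By \eqref{eq.V} and convexity,
\begin{equation}\label{eq.mean}
V\ge n(\bar\alpha^{-2}-1)/12.
\end{equation}

The theorem on triangular arrays \cite[Theorem 2.3]{JK} assumes, among other conditions, that $V\to\infty$ and $\sum_i\E|Y_i|^3=o(V^{3/2})$. These two alone give
\[
M\le1+12\max_iV_{\alpha_i}\le1+12\Big(\sum_i\E|Y_i|^3\Big)^{2/3}=o(V).
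\]
Its conclusions are Corollary~\ref{cor.array} and the bound obtained from it by \eqref{eq.mean}, so its other conditions can be dropped.

The non-asymptotic result \cite[Theorem 10.3]{JK} is the following statement with additional hypotheses and two additional positive error terms.

\begin{corollary}
For each $d\ge2$ there is $C\ge1$ with the following property, for any norm on $\R^d$. Let $n\ge8$, $\alpha_1\ge\dots\ge\alpha_n$, $V>0$ and $V_\ell^*=\sum_{i\le\ell}V_{\alpha_i}$. Let $\xi=\bar\alpha$ if $d=2$ and $\xi=1$ otherwise, and put $m=C\sqrt{\xi n/\tau}$. If $c\in(0,1/3)$ and $\gamma\le1$ satisfy
\[
V^*_{\lceil(1-c)n\rceil}\ge\tfrac34V,\qquad m<cn/5,\qquad\xi\bar\alpha^2n\le\gamma V^{3/2},
\]
then
\[
\Q(S)\le\frac{1+4m/n+C\sqrt\gamma}{\sqrt{2\pi V^*_{n-\lfloor m\rfloor}}}.
\]
\end{corollary}

\begin{proof}
Take $C=16C_d$, assuming $C_d\ge1$, and let $\ell=n-\lfloor m\rfloor$. Then $V_\ell^*\ge\frac34V$. There are more than $m$ indices $i\ge\ell$, so \eqref{eq.V} gives $\alpha_\ell^{-2}\le1+12V/m$. Theorem~\ref{thm.main} for the first $\ell$ summands now yields
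\[
\Q(S)\le\frac{1+C/m+C/V}{\sqrt{2\pi V^*_\ell}}.
\]
Since $\tau\le\Q(T)\le\alpha_n\le\xi$, we have $m^2\ge C^2n$ and so $C/m\le m/n$. If $\bar\alpha\le1/2$, then $V\ge n/4\ge m$ by \eqref{eq.mean}, and $C/V\le m/n$ as well. Otherwise $\gamma V^{3/2}\ge n/8\ge1$, and $C/V\le C\gamma^{2/3}\le C\sqrt\gamma$.
\end{proof}

Finally, the same partial order gives their exact inequality near a line.

\begin{theorem}[{\cite[Theorem 2.2]{JK}}]
Let the $X_i$ be countably valued vectors in a real normed space, or arbitrary random vectors in a separable Banach space. Suppose all their values are within distance $\delta$ of one line, where $\delta<1/8$, or $\delta<\sqrt3/4$ if the space is Hilbert. Then $\Q(S)\le\Q(T)=\tau$.
\end{theorem}

\begin{proof}
We may assume that the line passes through the origin. The laws involved are tight and $\tau$ is continuous in the $\alpha_i$. So the argument of Lemma~\ref{lem.discrete}, with the values of $Z_i$ chosen among those of $X_i$, reduces the claim to finite multisets. Points of the strip at distance at least $1$ are comparable; in the Hilbert case this follows from $\|x-y\|^2\le f(x-y)^2+3/4$.

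As in Lemma~\ref{lem.decomposition}, Dilworth's theorem partitions the $i$th multiset into chains whose number is at most $\alpha_i$ times its size. We do not cut them. The size $\kappa_i$ of the chain containing $X_i$ then satisfies $\E\kappa_i^{-1}\le\alpha_i$, and $\Q(S)\le\E p(\kappa_1,\dots,\kappa_n)$ by Lemma~\ref{lem.sperner}.

By unimodality, $j\,p(j,k_2,\dots,k_n)$ is the sum of the $j$ largest atoms of $U_2+\dots+U_n$. This sum is concave in $j\ge0$ and vanishes at $0$. Hence $p(j,k_2,\dots,k_n)\le a'+b'/j$ for some $a'$ and some $b'\ge0$, with equality at $j=\lfloor1/\alpha_1\rfloor$ and $j=\lfloor1/\alpha_1\rfloor+1$. Replacing $\kappa_1$ by an independent $\kappa_{\alpha_1}$ therefore cannot decrease $\E p$. After doing this in every coordinate we get
\[
\Q(S)\le\E p(\kappa_{\alpha_1},\dots,\kappa_{\alpha_n})=\tau,
\]
where the equality holds by symmetry and unimodality. Taking $X_i=Y_i$ gives $\Q(T)\le\tau$, and the reverse inequality is clear.
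\end{proof}

\end{document}
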